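# Unbiased sensitivity estimation for reaction networks with exponentially small variance in the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Rathinam showed that, for a reaction network of size $N$ and an output normalised to order one, the Girsanov, centred Girsanov and finite-difference sensitivity estimators have variance $O(N)$, $O(1)$ and $O(N^{-1})$. Only the first two are unbiased. For every $r$ we construct an exactly unbiased single-path estimator with variance $O(N^{-r})$, and we find its asymptotic constant. For analytic data, including mass-action kinetics, the variance is at most $(Cr/N)^r$, which is exponentially small for a suitable $r$. We also prove lower bounds for the classical estimators and determine finite-difference asymptotics jointly in $N$ and the step $h$. For the split coupling the expected order $1/(Nh)$ is correct, but the expected joint limit can fail to exist.

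## 1. Previous results and what is new

The benchmark is the analysis of Wang and Rathinam [1]. They assume bounded concentrations and multiplicative parameters. They prove the variance bounds $O(N)$ for the Girsanov estimator (GT), $O(1)$ for its centred version (CGT), and $O(N^{-1})$ for finite differences (FD) with a fixed step $h$. They prove general sharpness only for GT. They leave open unbounded networks, general parameter dependence, and the joint limit $(N,h)\to(\infty,0)$ on which their complexity comparison rests.

Related and subsequent work includes the following.

- Gupta and Khammash [3] proved convergence of sensitivities to those of a limiting model. The Girsanov formula on unbounded state spaces was justified under exponential integrability in [2].
- For the split coupling at fixed $N$, the variance is $O(1/h)$ [4, 5]. Anderson and Ma [6] give its leading term for finite state spaces.
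- Other unbiased sensitivity estimators appear in [7, 8, 9].

To my knowledge, the best proved orders in $N$ for general nonlinear networks remain $O(1)$ without bias and $O(N^{-1})$ with bias. This paper proves three new results.

1. **Theorem 1:** unbiased estimators with variance $O(N^{-r})$ for every $r$, and $O(e^{-cN})$ for analytic data.
2. **Theorem 2:** the exact CGT constant, and a lower bound showing that no other centring or weight improves its order.
3. **Theorem 3:** joint $(N,h)$ asymptotics for the independent and split couplings, and a lower bound for every coupling.

All three allow unbounded state spaces and non-multiplicative parameters.

Our estimator is a martingale control variate in the sense of Henderson and Glynn [10]. Such controls were used for reaction-network expectations in [11, 12], and [12] mentions moment closures as a possible source of them. Perturbative control variates appear in [13]. Our truncated equation is a backward form of the moment closures and size expansions studied in [14, 15]. The new content of Theorem 1 is the construction for sensitivities and its variance analysis, uniformly in $r$.

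## 2. Setting and results

### 2.1 Model and hypotheses

Fix $T>0$, a compact interval $\Theta$, and an interior point $\theta_0$. We use the maximum norm $|\cdot|$ and write $A^*=\sup_{t\le T}|A_t|$. Constants $C,c>0$ never depend on $N,\theta,h$ or $t$.

The concentration process $X$ lives on $E_N\subset N^{-1}\mathbb Z_+^d$ and starts at $x_0$. Reaction $j\in\{1,\dots,m\}$ moves it by $\nu_j/N$ at rate $Na_j^N(X_t,\theta)$. The target is
$$\mathscr S_N=\mu_N'(\theta_0),\qquad \mu_N(\theta)=\mathbb E_\theta f_N(X_T).$$
The output in [1] is $N^\alpha f_N(X_T)$, so the variances there are ours multiplied by $N^{2\alpha}$.

**(A) Basic hypothesis.** The rates are $C^1$ in $\theta$. There are $q\ge1$ and $\zeta\in(0,\infty)^d$ such that, on $E_N\times\Theta$,
$$a_j^N+|f_N|\le C(1+|z|)^q,\qquad |\partial_\theta a_j^N|\le C(1+|z|)^q a_j^N,$$
and $a_j^N\le C(1+|z|)$ whenever $\zeta\cdot\nu_j>0$. There are $C^1$ functions $a_j,f$ such that, uniformly for bounded $z\in E_N$ and $\theta\in\Theta$,
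$$a_j^N-a_j=O(N^{-1}),\qquad \partial_\theta a_j^N-\partial_\theta a_j=o(1),\qquad f_N-f=o(N^{-1/2}).$$
With $F=\sum_j\nu_ja_j$, the solution $x_t=x_t^\theta$ of $\dot x=F(x,\theta)$ started at $x_0$ exists on $[0,T]$ for all $\theta$.

**(S) Smoothness.** Hypothesis (A) holds, and $|\partial_\theta^ka_j^N|\le C_k(1+|z|)^{q_k}a_j^N$ on $E_N\times\Theta$ for every $k$. On a fixed neighbourhood $\mathcal O$ of the paths $x^\theta$, the functions $a_j^N,a_j,f_N,f$ are defined and smooth. The differences $a_j^N-a_j$ and $f_N-f$ are $O(N^{-1})$ in every $C^k(\mathcal O\times\Theta)$ norm.

**(An) Analyticity.** Hypothesis (S) holds, and there is $\epsilon\in(0,1]$ with the following property. Each of $a_j^N(x_t+\xi,\theta_0)$, $\partial_\theta a_j^N(x_t+\xi,\theta_0)$ and $f_N(x_T+\xi)$ equals a power series $g=\sum_\beta g_\beta\xi^\beta$ on $|\xi|\le\epsilon$, with
$$\|g\|_\epsilon:=\sum_\beta|g_\beta|\,\epsilon^{\beta_1+\dots+\beta_d}\le C.$$

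Mass-action networks with positive rate constants and a polynomial output satisfy (An), provided the reactions that increase $\zeta\cdot z$ are at most unimolecular.

The hypotheses of the variance theorems in [1] imply (A), except that [1] permits $f_N-f=O(N^{-1/2})$. That case is discussed in Section 5.

### 2.2 Notation

Let $R_j$ count reaction $j$, and put
$$\xi_t=X_t-x_t,\qquad M_j(t)=R_j(t)-N\int_0^ta_j^N(X_s)\,ds,\qquad Z_t=\sum_j\int_0^t\frac{\partial_\theta a_j^N}{a_j^N}(X_{s-})\,dM_j(s).$$
Here $0/0=0$. Unless stated otherwise, $\theta=\theta_0$.

Let $\bar a_j(t),b_j(t),G_j(t),J_t$ be the values of $a_j,\partial_\theta a_j,\nabla a_j,D_zF$ at $(x_t,\theta_0)$. Define $y_t=\partial_\theta x_t$ and the adjoint $\psi_t$ by
$$\dot y=Jy+\sum_j\nu_jb_j,\quad y_0=0,\qquad \dot\psi=-J^\top\psi,\quad\psi_T=\nabla f(x_T).$$
Put $\pi_j=\psi\cdot\nu_j$, $\mu(\theta)=f(x_T^\theta)$ and
$$\mathscr S=\mu'(\theta_0)=\sum_j\int_0^T\pi_jb_j\,dt,\qquad \sigma^2=\sum_j\int_0^T\pi_j^2\bar a_j\,dt,\qquad I=\sum_j\int_0^T\frac{b_j^2}{\bar a_j}\,dt.$$
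The formula for $\mathscr S$ follows by differentiating $\psi\cdot y$. We write $\sigma(\theta)$ when $\theta_0$ is replaced by $\theta$.

For independent Brownian motions $B_j$, let $(V,U)$ start at $0$ and solve
$$dV=JV\,dt+\sum_j\nu_j\sqrt{\bar a_j}\,dB_j,\qquad dU=\sum_j\frac{b_j}{\sqrt{\bar a_j}}\,dB_j.\tag{1}$$

### 2.3 The new estimators

Let $\mathcal P_r$ be the polynomials in $\xi$ of degree at most $r$, and let $\Pi_r$ be Taylor truncation at $\xi=0$ to degree $r$. For a polynomial $g$, put $\nabla_jg(\xi)=N[g(\xi+\nu_j/N)-g(\xi)]$ and
$$\mathcal A_tg=\sum_ja_j^N(x_t+\xi)\nabla_jg-F(x_t)\cdot\nabla g,\qquad \mathcal B_tg=\sum_j\partial_\theta a_j^N(x_t+\xi)\nabla_jg.$$
Solve the following linear ODEs in $\mathcal P_r$:
$$\begin{aligned}\dot v+\Pi_r\mathcal A_tv&=0,& v_T&=\Pi_rf_N(x_T+\cdot),\\ \dot w+\Pi_r(\mathcal A_tw+\mathcal B_tv)&=0,& w_T&=0.\end{aligned}\tag{2}$$
Their residuals are
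$$\varphi=f_N(x_T+\cdot)-v_T,\qquad \rho_t=\dot v_t+\mathcal A_tv_t,\qquad \chi_t=\dot w_t+\mathcal A_tw_t+\mathcal B_tv_t.$$
The estimator of order $r$ is
$$S_r=w_0(0)+\varphi(\xi_T)Z_T+\int_0^T\big[\rho_t(\xi_t)Z_t+\chi_t(\xi_t)\big]\,dt.\tag{3}$$
For $r=0$ this is $(f_N(X_T)-f_N(x_T))Z_T$, the Girsanov estimator centred at the fluid value.

Let $\phi$ be the flow of $F$, and put $u_t(\xi)=f(\phi_{T-t}(x_t+\xi))$. Let $H_t$ be the homogeneous Taylor term of $u_t$ of degree $r+1$, and define
$$\Xi_r=H_T(V_T)U_T-\int_0^T\big[\dot H_t(V_t)+J_tV_t\cdot\nabla H_t(V_t)\big]U_t\,dt.$$

**Theorem 1.** Assume (S), and let $r\ge0$.

(a) For every $N$, $\ \mathbb ES_r=\mathscr S_N$ and $\operatorname{Var}S_r\le C_rN^{-r}$.

(b) $N^r\operatorname{Var}S_r\to\operatorname{Var}\Xi_r$. The limit is positive if $b_j(t)H_t(\nu_j)\ne0$ for some $j,t$.

(c) Under (An), there is $C\ge1$, independent of $r$ and $N$, such that
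$$\operatorname{Var}S_r\le(Cr/N)^r\qquad(1\le r\le N).$$
In particular, for $N\ge eC$ the choice $r=\lfloor N/(eC)\rfloor$ gives $\operatorname{Var}S_r\le e^{1-N/(eC)}$.

Two examples show that these bounds are sharp.

- For $2S\to\emptyset$ with $f(z)=z$ and $x_0>0$, the flow has the form $z/(1+ctz)$. The criterion in (b) then holds for every $r$.
- For $\emptyset\to S$ at rate $N\theta$, take $\theta_0=T=1$, $x_0=0$ and $f(z)=1/(1+z)$. Then $\Xi_r=\pm(V_T/2)^{r+2}$ with $V_T$ standard normal. Its top Hermite component gives $\operatorname{Var}\Xi_r\ge(r+2)!/4^{r+2}$. Thus (c) is sharp up to the value of $C$.

### 2.4 The classical estimators

Let $S_{\rm GT}=f_N(X_T)Z_T$ and $S_{\rm CGT}=(f_N(X_T)-\mu_N(\theta_0))Z_T$.

**Theorem 2.** Assume (A). Then $\mathscr S_N\to\mathscr S$, and
$$N^{-1}\operatorname{Var}S_{\rm GT}\to f(x_T)^2I,\qquad \operatorname{Var}S_{\rm CGT}\to\sigma^2I+\mathscr S^2.$$
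Moreover, let $c_N$ be any constants, and let $W_N\in L^2$ be any weights with $\mathbb E[W_N\mid X_T]=\mathbb E[Z_T\mid X_T]$. Then
$$\liminf_{N\to\infty}\operatorname{Var}\big[(f_N(X_T)-c_N)W_N\big]\ge2\mathscr S^2.\tag{4}$$

The condition on $W_N$ says that it is an unbiased weight for every bounded output (cf. [16]). CGT attains (4) for $\emptyset\to S$ with $f(z)=z$. The first two limits are known under other hypotheses [3, 1].

For finite differences, take $\theta\le\theta_0\le\hat\theta=\theta+h$ in $\Theta$, with $h>0$. Let $X,\hat X$ be coupled processes with parameters $\theta,\hat\theta$, and put
$$S_{\rm FD}=h^{-1}[f_N(\hat X_T)-f_N(X_T)].$$
In the *split coupling* [4], reaction $j$ fires in both processes at the smaller of their two rates. The process with the larger rate also fires alone at the excess rate.

For $\lambda>0$, let $Y^\lambda$ be the chain on $\mathbb Z^d$ that starts at $0$ and jumps by $\pm\nu_j$ at rate $(\lambda b_j(t)+G_j(t)\cdot Y_t^\lambda)^\pm$. Define
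$$\kappa(\lambda)=\sum_j\int_0^T\pi_j^2\;\mathbb E\big|b_j+G_j\cdot Y_t^\lambda/\lambda\big|\,dt,$$
$$\kappa_\infty=\sum_j\int_0^T\pi_j^2\,|b_j+G_j\cdot y|\,dt,\qquad \kappa_0=\sum_j\int_0^T\pi_j^2\,\big(|b_j|+|G_j\cdot y|\big)\,dt.$$

**Theorem 3.** Assume (S). Limits in (a) and (b) are as $N\to\infty$ and $h\to0$, with no relation between them.

(a) $\mu_N-\mu=O(N^{-1})$ in every $C^k(\Theta)$. Hence the forward and central differences have bias $\frac h2(\mu''(\theta_0)+o(1))$ and $\frac{h^2}{24}(\mu'''(\theta_0)+o(1))$, respectively.

(b) For independent paths, $Nh^2\operatorname{Var}S_{\rm FD}\to2\sigma^2$. If $\sigma>0$, then for arbitrary couplings $\liminf N\operatorname{Var}S_{\rm FD}\ge\sigma'(\theta_0)^2$.

(c) For the split coupling and all large $N$, uniformly in $h$,
$$Nh\operatorname{Var}S_{\rm FD}=\kappa(Nh)+O(h^{1/2}+N^{-1/4}).\tag{5}$$
Furthermore,
$$\kappa_\infty\le\kappa(\lambda)\le\kappa_\infty+C\min(1,\lambda^{-1/2}),\qquad \liminf_{\lambda\downarrow0}\kappa(\lambda)\ge\kappa_0.\tag{6}$$

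Section 6 of [1] expects coupled differences to have variance asymptotic to $C_1/(Nh)$, with one constant $C_1$. For the split coupling this fails whenever $\kappa_0>\kappa_\infty$.

For example, take $S\to\emptyset$ with $f(z)=z$ and $\theta_0=T=x_0=1$. Then $b=e^{-t}$, $G\cdot y=-te^{-t}$ and $\pi^2=e^{2t-2}$, so
$$\kappa_\infty=(e-2)/e^2<1/e=\kappa_0.$$

## 3. Preliminaries

This section assumes (A). We use two standard inequalities for locally square-integrable martingales started at $0$.

- **Bernstein:** if the jumps are at most $1$ in size and $\langle M\rangle_T\le K$, then $\mathbb P(M^*\ge l)\le2e^{-l^2/(2K+2l)}$.
- **Rosenthal:** for $p\ge2$, $\ \|M^*\|_p\le C_p\big(\|\langle M\rangle_T^{1/2}\|_p+\|\sup_t|M_t-M_{t-}|\|_p\big)$.

**Lemma 4.** Fix $K\ge1$. The following hold uniformly in $\theta$.

(a) The process is nonexplosive. Started from any $z\in E_N$, it satisfies $\|1+X^*\|_p\le C_K(1+|z|)$ for $1\le p\le KN$.

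(b) There is $c_0\in(0,1]$ with the following property. If $0<l\le1$ and the process starts at time $t_0$ with $|\xi_{t_0}|+1/N\le c_0l$, then $\mathbb P(\sup_{[t_0,T]}|\xi|\ge l)\le Ce^{-cNl^2}$.

(c) Started from $x_0$, $\ \|\xi^*\|_p\le C_K\sqrt{p/N}$ for $1\le p\le KN$.

(d) Started from $x_0$, $\ \|Z^*\|_p\le C_p\sqrt N$ and $\|R_j(T)\|_p\le C_pN$ for every fixed $p$.

*Proof.* (a) Put $W=1+\zeta\cdot z$, and let $L$ be the generator. Only reactions with $\zeta\cdot\nu_j>0$ increase $W$, so
$$LW^{2p}\le CpW(W+C/N)^{2p-1}\le C_KpW^{2p}.$$
Thus $e^{-C_Kpt}W(X_t)^{2p}$, stopped on leaving a bounded set, is a supermartingale. The maximal inequality gives nonexplosion and
$$\mathbb P(W(X)^*\ge l)\le(C_KW(z)/l)^{2p}.$$
Integrating this tail proves (a).

(b) Stop when $|\xi|$ first reaches $l$. Until then the state lies in a fixed compact set, so $\langle M_j\rangle$ increases by at most $CN$. Gronwall's inequality gives, up to that time,
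$$\sup|\xi|\le C\Big(|\xi_{t_0}|+N^{-1}+N^{-1}\max_j\sup|M_j-M_j(t_0)|\Big).$$
For small $c_0$, reaching $l$ forces $\sup|M_j-M_j(t_0)|\ge cNl$ for some $j$. Apply Bernstein's inequality.

(c) From $x_0$, the bound in (b) holds for all $l\le1$ after enlarging $C$. Integration gives $\mathbb E(\xi^*\wedge1)^p\le(Cp/N)^{p/2}$. By (a) and Cauchy–Schwarz,
$$\mathbb E[(\xi^*)^p;\,\xi^*\ge1]\le C_K^pe^{-cN}\le(C_K'p/N)^{p/2}.$$
The last step uses $e^{-a}\le(k/a)^k$ for $a,k>0$.

(d) The quantities $\langle Z\rangle_T/N$ and $\langle M_j\rangle_T/N$, and the jumps of $Z$, are at most $C(1+X^*)^{3q}$. Apply Rosenthal's inequality and (a), noting that $R_j=M_j+\langle M_j\rangle$. ∎

**Lemma 5.** We have $\mu_N'(\theta)=\mathbb E_\theta[f_N(X_T)Z_T]$. Under (S), $\mu_N$ is smooth and $|\mu_N^{(k)}|\le C_kN^k$.

*Proof.* Describe a path by its number $n$ of jumps, their times $t_i$ and their labels $j_i$. With respect to Lebesgue measure on the times and counting measure on the rest, its density is
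$$P_\theta=\prod_{i=1}^nNa_{j_i}^N(X_{t_i-},\theta)\cdot\exp\Big(-N\sum_j\int_0^Ta_j^N(X_t,\theta)\,dt\Big).$$
Then $\partial_\theta P_\theta=Z_TP_\theta$. Leibniz's rule gives
$$|\partial_\theta^kP_\theta|\le C_k(N+n)^k(1+X^*)^{q_k'}P_\theta.$$
This holds for $k\le1$ under (A), and for all $k$ under (S).

The set $\{n\le n_0\}$ has finite reference measure and involves finitely many states. On it we may differentiate the integral of $f_N(X_T)P_\theta$ under the integral sign. By Lemma 4(a) and (d), the integral of $|f_N(X_T)\partial_\theta^kP_\theta|$ over $\{n>n_0\}$ tends to $0$ uniformly in $\theta$ as $n_0\to\infty$.

The truncated integrals therefore converge uniformly together with their derivatives. The same moment bounds give $|\mu_N^{(k)}|\le C_kN^k$. ∎

The next lemma is Kurtz's central limit theorem [17, Ch. 11], taken jointly with the score.

**Lemma 6.** $(\sqrt N\xi,\,Z/\sqrt N)\Rightarrow(V,U)$ in Skorokhod space.

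*Proof.* The predictable covariations of $(M_j,Z)/\sqrt N$ are time integrals of $a_j^N$, $\partial_\theta a_j^N$ and $\sum_j(\partial_\theta a_j^N)^2/a_j^N$, evaluated at $X_t$. Distinct $M_j$ are orthogonal.

Since $\xi^*\to0$ in probability, these integrals converge in probability to those of $\bar a_j$, $b_j$ and $\sum_jb_j^2/\bar a_j$. At zeros of $\bar a_j$, use the local bound $|\partial_\theta a_j^N|\le Ca_j^N$, which also gives $|b_j|\le C\bar a_j$.

The largest jump tends to $0$ in $L^2$, and the covariations are continuous. The martingale central limit theorem [17, Theorem 7.1.4] therefore gives convergence to the Gaussian martingale with the limiting covariations. Finally, since $F$ is $C^1$, Lemma 4(c) gives
$$\sqrt N\xi_t=\int_0^tJ_s\sqrt N\xi_s\,ds+N^{-1/2}\sum_j\nu_jM_j(t)+o_{\mathbb P}(1)$$
uniformly in $t$. The solution map of this linear equation is continuous. ∎

## 4. Proof of Theorem 1

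**Unbiasedness.** Itô's formula gives
$$d\,v_t(\xi_t)=\rho_t(\xi_t)\,dt+N^{-1}\sum_j\nabla_jv_t(\xi_{t-})\,dM_j,\tag{7}$$
and a similar formula for $w$. The quadratic covariation of $v_t(\xi_t)$ with $Z$ has compensator $\int(\mathcal B_tv_t)(\xi_t)\,dt$. Hence
$$\mathcal K_t=v_t(\xi_t)Z_t+w_t(\xi_t)-w_0(0)-\int_0^t\big[\rho_s(\xi_s)Z_s+\chi_s(\xi_s)\big]\,ds$$
is a local martingale started at $0$. Its supremum is integrable by polynomial growth and Lemma 4, so it is a martingale. Since $w_T=0$,
$$S_r=f_N(X_T)Z_T-\mathcal K_T.$$
Lemma 5 gives $\mathbb ES_r=\mathscr S_N$.

**The variance bound in (a).** Equation (2) says that
$$\varphi=(1-\Pi_r)f_N(x_T+\cdot),\quad \rho_t=(1-\Pi_r)\mathcal A_tv_t,\quad \chi_t=(1-\Pi_r)(\mathcal A_tw_t+\mathcal B_tv_t).\tag{8}$$
For fixed $r$, the coefficients and terminal data of (2) are bounded uniformly in $N$. So are $v$ and $w$. Apply Taylor's theorem near $\xi=0$ and the growth bounds of (A) elsewhere. At all lattice states this gives
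$$|\varphi(\xi)|,\ |\rho_t(\xi)|,\ |\chi_t(\xi)|\le K_r|\xi|^{r+1}(1+|\xi|)^q,\tag{9}$$
with $K_r$ independent of $N$. Hölder's inequality and Lemma 4 now give
$$\begin{aligned}\sqrt{\operatorname{Var}S_r}\le\|S_r-w_0(0)\|_2&\le CK_r\,\|\xi^*\|_{6(r+1)}^{r+1}\,\|(1+\xi^*)^q\|_6\,\|1+Z^*\|_6\\&\le CK_r\sqrt N\,\|\xi^*\|_{6(r+1)}^{r+1},\end{aligned}\tag{10}$$
where $C$ does not depend on $r$. By Lemma 4(c), the right side is $O(N^{-r/2})$ for fixed $r$.

**The limit in (b).** Put $\mathcal A_t^\infty=(F(x_t+\xi)-F(x_t))\cdot\nabla$. By the flow property,
$$(\partial_t+\mathcal A_t^\infty)u=0,\qquad u_T=f(x_T+\cdot).$$
The operator $\mathcal A_t^\infty$ does not lower the order of vanishing at $0$. Thus $\Pi_ru$ solves the first equation of (2) with $\mathcal A^\infty,f$ in place of $\mathcal A,f_N$. The coefficients and data of the two ODEs differ by $O(1/N)$, so
$$v_t=\Pi_ru_t+O(1/N)\quad\text{in }\mathcal P_r.\tag{11}$$
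Moreover,
$$(\partial_t+\mathcal A^\infty_t)\Pi_ru=-(\partial_t+\mathcal A^\infty_t)(u-\Pi_ru).$$
The lowest-order term on the right is $-(\dot H_t+J_t\xi\cdot\nabla H_t)$. Together with (8) and (11), this shows that near $0$
$$\varphi(\xi)-H_T(\xi)\quad\text{and}\quad\rho_t(\xi)+\dot H_t(\xi)+J_t\xi\cdot\nabla H_t(\xi)$$
are $O(|\xi|^{r+2}+|\xi|^{r+1}/N)$, uniformly in $t$.

By (9), the $\chi$ term in (3) is $O_{\mathbb P}(N^{-(r+1)/2})$. Lemma 6 therefore yields $N^{r/2}(S_r-w_0(0))\Rightarrow\Xi_r$. By (9) and Lemma 4, these variables are bounded in $L^4$. Hence their variances converge.

**Positivity in (b).** Write $\Xi_r=\Psi(V,U)$, where $\Psi$ is continuous in the uniform norm and $\Psi(0)=0$. Suppose $\operatorname{Var}\Xi_r=0$. Then $\Psi$ is constant on the support of the centred Gaussian law of $(V,U)$.

This support contains the Cameron–Martin space, which consists of the solutions of (1) with $dB_i$ replaced by $k_i(t)\,dt$, $k_i\in L^2$. In particular it contains $0$, so $\Psi$ vanishes on all these solutions.

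Suppose $b_j(t_0)H_{t_0}(\nu_j)\ne0$. By continuity we may take $t_0<T$. Since $|b_j|\le C\bar a_j$, we have $\bar a_j>0$ near $t_0$. Choose
$$k_j=l^{-1}\bar a_j^{-1/2}\mathbf 1_{[t_0,t_0+l]},\qquad k_i=0\quad(i\ne j),$$
and let $l\downarrow0$. The solutions converge boundedly and pointwise, and the limit vanishes up to time $t_0$. After $t_0$ it has $U\equiv\ell:=b_j(t_0)/\bar a_j(t_0)$, $\dot V=JV$ and $V_{t_0+}=\nu_j$. Consequently
$$\Psi\longrightarrow\ell H_T(V_T)-\ell\int_{t_0}^T\frac d{dt}\big[H_t(V_t)\big]\,dt=\ell H_{t_0}(\nu_j)\ne0,$$
a contradiction.

**Proof of (c).** Constants are now independent of $r$. We show that (9) holds with $K_r=C^r$ for $1\le r\le N$.

The norm $\|\cdot\|_\epsilon$ is submultiplicative, and $\Pi_r$ and $1-\Pi_r$ are contractions for it. Put $\omega=\max_j|\nu_j|/\epsilon$. Checking monomials gives, for $g\in\mathcal P_r$,
$$\|\partial_ig\|_\epsilon\le\frac r\epsilon\|g\|_\epsilon,\qquad \|\nabla_jg\|_\epsilon\le N\big[(1+\omega/N)^r-1\big]\|g\|_\epsilon\le r\omega e^{\omega}\|g\|_\epsilon.$$
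By (An), it follows that $\|\mathcal A_tg\|_\epsilon+\|\mathcal B_tg\|_\epsilon\le Cr\|g\|_\epsilon$. Gronwall's inequality in (2) gives
$$\|v_t\|_\epsilon+\|w_t\|_\epsilon\le Ce^{CrT}.$$

By (8), each residual is a power series of norm at most $C^r$ with no terms of degree $\le r$. On $|\xi|\le\epsilon$ it is therefore bounded by $C^r(|\xi|/\epsilon)^{r+1}$.

On $|\xi|\ge\epsilon$, every $g\in\mathcal P_r$ satisfies $|g(\xi)|\le\|g\|_\epsilon(|\xi|/\epsilon)^{r+1}$. Apply this to $v_T,\dot v,\dot w$, and to $\nabla_j$ and $\partial_i$ of $v$ and $w$. All of these have norm at most $C^r$. Bound $a_j^N$, $\partial_\theta a_j^N$ and $f_N$ by (A).

In (9), here and in part (a), we may enlarge $q$ once so that $|\partial_\theta a_j^N|\le C(1+|z|)^q$ as well. Then (9) holds with $K_r=C^r$.

Since $6(r+1)\le12N$, inequality (10) and Lemma 4(c) with $K=12$ give
$$\sqrt{\operatorname{Var}S_r}\le C^r\sqrt N\,(Cr/N)^{(r+1)/2}\le(C'r/N)^{r/2}.\qquad∎$$

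## 5. Proof of Theorem 2

Put $\Gamma_N=\sqrt N(f_N(X_T)-f(x_T))$ and $U_N=Z_T/\sqrt N$. By (A),
$$|\Gamma_N|\le C(1+\sqrt N\xi^*)(1+X^*)^q.\tag{12}$$
So all moments of $(\Gamma_N,U_N)$ are bounded. By Lemma 6, the pair converges in law, and in all joint moments, to $(\Gamma,U_T)$, where
$$\Gamma=\psi_T\cdot V_T=\sum_j\int_0^T\pi_j\sqrt{\bar a_j}\,dB_j.$$
The limit is centred Gaussian, with variances $\sigma^2$ and $I$ and covariance $\mathscr S$. The same convergence holds with $\tilde\Gamma_N=\Gamma_N-\mathbb E\Gamma_N$ in place of $\Gamma_N$.

Since $\mathbb EZ_T=0$, we get $\mathscr S_N=\mathbb E[\Gamma_NU_N]\to\mathscr S$. Next, $S_{\rm GT}/\sqrt N=(f(x_T)+\Gamma_N/\sqrt N)U_N$, which gives the GT limit. Finally, $S_{\rm CGT}=\tilde\Gamma_NU_N$, and Wick's formula gives $\operatorname{Var}(\Gamma U_T)=\sigma^2I+\mathscr S^2$.

For (4) we may assume $\mathscr S\ne0$, so that $\sigma>0$. Write the estimator as
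$$S=(\tilde\Gamma_N+l_N)W_N/\sqrt N$$
with constants $l_N$. It suffices to consider a subsequence along which $\operatorname{Var}S$ is bounded. Conditioning on $X_T$ gives
$$\operatorname{Cov}(S,\tilde\Gamma_N)=\mathbb E[\tilde\Gamma_N^2U_N]+l_N\mathscr S_N,$$
so $l_N$ is bounded. Since $\mathbb E[\tilde\Gamma_N^2U_N]\to0$, we obtain in the same way
$$\operatorname{Cov}(S,\tilde\Gamma_N^2)=\mathbb E[\tilde\Gamma_N^3U_N]+l_N\mathbb E[\tilde\Gamma_N^2U_N]-\mathscr S_N\mathbb E\tilde\Gamma_N^2\longrightarrow2\sigma^2\mathscr S.$$
Also $\operatorname{Var}\tilde\Gamma_N^2\to2\sigma^4$. Cauchy–Schwarz gives (4). ∎

**Remark.** If only $f_N-f=O(N^{-1/2})$, then (12) still holds. It gives the three upper bounds of [1] on our larger class of networks. The constants, however, need $o(N^{-1/2})$. Adding $N^{-1/2}\sin(\sqrt N(f-f(x_T)))$ to $f$ multiplies the limit of $\mathscr S_N$ by $1+e^{-\sigma^2/2}$.

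## 6. Proof of Theorem 3

### Part (a)

Construct $v$ by (2) at each $\theta$, and set $m_N(\theta)=v_0(0)$. Taking expectations in (7) and using (9),
$$\mu_N(\theta)-m_N(\theta)=\mathbb E_\theta\Big[\varphi(\xi_T)+\int_0^T\rho_t(\xi_t)\,dt\Big]=O(N^{-(r+1)/2})$$
uniformly in $\theta$.

By (S), the ODE comparison behind (11) also holds after any number of $\theta$-derivatives. Since $u_0(0)=\mu(\theta)$, we have $m_N-\mu=O(1/N)$ in every $C^k(\Theta)$.

Now apply to $g=\mu_N-m_N$ the standard interpolation inequality
$$\|g^{(k)}\|_\infty\le C_k\big(l^{-k}\|g\|_\infty+l\|g^{(k+1)}\|_\infty\big),\qquad0<l\le|\Theta|.$$
Lemma 5 gives $\|g^{(k+1)}\|_\infty=O(N^{k+1})$. Taking $l=|\Theta|N^{-k-2}$ and $r+1\ge2(k+1)^2$ yields $\|g^{(k)}\|_\infty=O(1/N)$. The bias formulas follow by Taylor's theorem.

### Part (b)

Let $\sigma_N^2(\theta)=N\operatorname{Var}_\theta f_N(X_T)$. Part (a), applied to $f_N$ and $f_N^2$, shows that $\sigma_N^2$ is bounded in $C^2(\Theta)$. It converges pointwise to $\sigma^2(\theta)$ by Section 5. By Arzelà–Ascoli, it converges in $C^1$.

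For independent paths, $Nh^2\operatorname{Var}S_{\rm FD}=\sigma_N^2(\hat\theta)+\sigma_N^2(\theta)$. For any coupling, the triangle inequality in $L^2$ gives
$$Nh^2\operatorname{Var}S_{\rm FD}\ge(\sigma_N(\hat\theta)-\sigma_N(\theta))^2.$$
Both claims follow.

### Part (c)

**Step 1: the limit chain.** Write $Y=Y^\lambda$. Its total jump rate is at most $C(\lambda+|Y|)$. So it is nonexplosive with finite moments, and Gronwall's inequality gives $\mathbb E|Y_t|\le C\lambda$.

Its drift is $JY+\lambda\sum_j\nu_jb_j$, and its martingale part has second moment at most $C\lambda$. Hence
$$\mathbb EY_t=\lambda y_t,\qquad \mathbb E|Y_t-\lambda y_t|^2\le C\lambda.$$
These facts and Jensen's inequality give the first part of (6).

Also $\mathbb P(Y_t\ne0)\le\mathbb E|Y_t|\le C\lambda$. Splitting according to whether $Y_t=0$,
$$\mathbb E|b_j+G_j\cdot Y_t/\lambda|\ge|b_j|+\mathbb E|G_j\cdot Y_t|/\lambda-C\lambda\ge|b_j|+|G_j\cdot y_t|-C\lambda.$$
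This gives the second part of (6).

**Step 2: coupling and linearisation.** From now on $x,\xi$ refer to $\theta$, and $\hat x,\hat\xi$ refer to $\hat\theta$. The functions $b_j,G_j,J,y,\psi$ remain those at $\theta_0$. Put
$$\lambda=Nh,\qquad\eta=h+N^{-1/4},\qquad\Delta=N(\hat X-X),\qquad D=\hat\xi-\xi,$$
$$\beta_j(t)=N\big[a_j^N(\hat X_t,\hat\theta)-a_j^N(X_t,\theta)\big].$$
The process $\Delta$ jumps by $\pm\nu_j$ at rate $\beta_j^\pm$.

For each $j$ and each sign, generate the jumps of both $\Delta$ and $Y$ from one unit Poisson measure on $[0,T]\times[0,\infty)$. A process accepts a point if its height is below that process's current rate. Generate the common jumps of $X,\hat X$ from further Poisson measures, all measures being independent. Each of $X,\hat X$ is then Markov in the joint filtration.

Let $\tau$ be the first time that $|\xi|\vee|\hat\xi|\ge N^{-1/4}$, with $\tau=\infty$ if this does not happen by $T$. Lemma 4(b) gives $\mathbb P(\tau\le T)\le Ce^{-c\sqrt N}$.

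Let $g_N$ be $a_j^N$ or $f_N$, with limit $g$. For large $N$ and $t<\tau$,
$$\begin{aligned}g_N(\hat X_t,\hat\theta)-g_N(X_t,\theta)={}&g(\hat x_t,\hat\theta)-g(x_t,\theta)+\nabla g(x_t^{\theta_0},\theta_0)\cdot D_t\\&+O\big(\eta|D_t|+h|\xi_t|+h/N\big).\end{aligned}\tag{13}$$
To see this, insert $g_N(\hat x_t+\xi_t,\hat\theta)$ and apply the mean value theorem to the increment $D_t$. The remaining difference is
$$\int_\theta^{\hat\theta}\frac d{d\vartheta}\,g_N(x_t^\vartheta+\xi_t,\vartheta)\,d\vartheta.$$
Its integrand changes by $O(|\xi_t|+1/N)$ when $\xi_t$ is replaced by $0$ and $g_N$ by $g$. This proves (13).

Since $ND=\Delta-\lambda y+O(\lambda h)$, equation (13) implies
$$\beta_j(t)=\lambda b_j+G_j\cdot\Delta_t+O\big(\eta(\lambda+|\Delta_t|)\big)\qquad(t<\tau).\tag{14}$$

**Step 3: the exceptional event.** The step $h$ may be arbitrarily small, so the bound on $\mathbb P(\tau\le T)$ is not enough. Let $\varsigma$ be the first jump time of $(\Delta,Y)$. We claim that, for every $k\ge1$,
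$$\mathbb E\big[(1+X^*+\hat X^*)^k;\ \varsigma\le T,\ \tau\le T\big]\le C_k\lambda N^{-k}.\tag{15}$$

Before $\varsigma$ we have $X=\hat X$ and $Y=0$. So the intensity of $\varsigma$ is at most $C\lambda(1+|X_{t-}|)^{2q}$. Define the event and the predictable process
$$\Omega_t=\Big\{\sup_{s<t}|\xi_s|\vee|\hat\xi_s|\ge\tfrac12c_0N^{-1/4}\Big\},\qquad \Lambda_t=\Big(1+\sup_{s<t}|X_s|\Big)^k\big(N^{-k}+\mathbf 1_{\Omega_t}\big).$$

At time $\varsigma$, both processes are within $C/N$ of $X_{\varsigma-}$. Apply the strong Markov property to each of them, together with Cauchy–Schwarz and Lemma 4(a). Off $\Omega_\varsigma$, also apply Lemma 4(b) with $l=N^{-1/4}$. On $\{\varsigma\le T\}$ this gives
$$\mathbb E\big[(1+X^*+\hat X^*)^k\mathbf 1_{\tau\le T}\mid\mathcal F_\varsigma\big]\le C_k\Lambda_\varsigma.$$
By the compensation formula,
$$\mathbb E[\Lambda_\varsigma;\,\varsigma\le T]\le C\lambda\,\mathbb E\big[(1+X^*)^{k+2q}(N^{-k}+\mathbf 1_{\Omega_T})\big].$$
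Lemma 4(a) and (b) bound the right side by $C_k\lambda N^{-k}$. This proves (15).

Since $Y_t=0$ unless $\varsigma\le T$, and $\lambda\le CN$, Step 1 and (15) with $k=3$ give
$$\mathbb E[|Y_t|;\,\tau\le T]\le C(\lambda+\lambda^2)^{1/2}(\lambda N^{-3})^{1/2}\le C\lambda/N.\tag{16}$$

**Step 4: the mean decoupling rate.** By (14) and Gronwall's inequality, $\mathbb E|\Delta_{t\wedge\tau}|\le C\lambda$. The difference $\Delta-Y$ jumps at total rate at most $\sum_j|\beta_j-\lambda b_j-G_j\cdot Y|$. Using (14) again,
$$\mathbb E|(\Delta-Y)_{t\wedge\tau}|\le C\eta\lambda+C\int_0^t\mathbb E|(\Delta-Y)_{s\wedge\tau}|\,ds.$$
So the left side is $O(\eta\lambda)$. Combining this with (14) and (16),
$$\mathbb E\big[\mathbf 1_{t<\tau}|\beta_j(t)|\big]=\mathbb E|\lambda b_j+G_j\cdot Y_t|+O(\eta\lambda).\tag{17}$$

**Step 5: the variance.** The martingales $Q_j(t)=N^{-1}(\hat M_j-M_j)(t\wedge\tau)$ are orthogonal, with
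$$\langle Q_j\rangle_t=N^{-2}\int_0^{t\wedge\tau}|\beta_j|\,ds.$$
By (17), $\mathbb EQ_j(T)^2\le Ch/N$. Also by (17), the centred variable $\mathcal M=\sum_j\int_0^T\pi_j\,dQ_j$ satisfies
$$\mathbb E\mathcal M^2=\frac hN\big(\kappa(\lambda)+O(\eta)\big).\tag{18}$$

By (13),
$$D_{t\wedge\tau}=\int_0^{t\wedge\tau}(J_sD_s+\mathcal E_s)\,ds+\sum_j\nu_jQ_j(t),\qquad|\mathcal E_s|\le C(\eta|D_s|+h|\xi_s|+h/N).$$
Put $D^\sharp=\sup_{t\le T\wedge\tau}|D_t|$. The inequalities of Gronwall and Doob give $\|D^\sharp\|_2\le C\sqrt{h/N}$. The adjoint equation gives
$$\psi_{T\wedge\tau}\cdot D_{T\wedge\tau}=\mathcal M+\int_0^{T\wedge\tau}\psi_s\cdot\mathcal E_s\,ds.\tag{19}$$

Let $A=hS_{\rm FD}-[f(\hat x_T)-f(x_T)]$. On $\{\tau>T\}$, equations (13) and (19) give
$$|A-\mathcal M|\le C(\eta D^\sharp+h\xi^*+h/N).$$
We always have $D^\sharp\le C$, and $D^\sharp\le Ch$ if $\varsigma>T$. So (19) also gives
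$$|A|+|\mathcal M|\le Ch+C(1+X^*+\hat X^*)^q\,\mathbf 1_{\varsigma\le T}.$$
By (15) and the bound on $\mathbb P(\tau\le T)$, it follows that $\mathbb E[(A-\mathcal M)^2;\,\tau\le T]\le Ch/N^2$. Altogether,
$$\|A-\mathcal M\|_2\le C\sqrt{h/N}\,\big(h^{1/2}+N^{-1/4}\big).$$
Since $\operatorname{Var}A=h^2\operatorname{Var}S_{\rm FD}$ and $\kappa$ is bounded, this and (18) prove (5). ∎

## 7. Consequence for sample complexity

As in [1], let $N_s$ be the least number of independent samples giving relative root-mean-square error at most $\delta$. For finite differences, $h$ is optimised over a small fixed interval $(0,h_0]$. Let $\gamma_1=1$ or $2$ for forward or central differences. Let $\gamma_2=1$ or $2$ for the split or independent coupling.

**Corollary 7.** Assume (S) and $\mathscr S\ne0$. The following hold uniformly for large $N$ and small $\delta$.

| Estimator | $N_s$ | Condition |
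|---|---|---|
| GT | $\asymp N\delta^{-2}$ | $f(x_T)\ne0$ |
| CGT | $\asymp\delta^{-2}$ | none |
| FD | $\asymp1+N^{-1}\delta^{-2-\gamma_2/\gamma_1}$ | $\mu^{(\gamma_1+1)}(\theta_0)\ne0$, and $\kappa_\infty>0$ if split |
| $S_r$, fixed $r$ | $\le1+C_rN^{-r}\delta^{-2}$ | none |
| $S_r$, suitable $r=O(\log(1/\delta))$ | $1$ | (An) and $N\ge C\log(1/\delta)$ |

*Proof.* Since $\mathscr S^2\le\sigma^2I$, both $\sigma$ and $I$ are positive. The first, second and fourth rows then follow from Theorems 2 and 1(a).

By Theorem 3, the squared relative error of FD is comparable to $h^{2\gamma_1}+(N_sNh^{\gamma_2})^{-1}$. Optimising $h$ gives the third row.

Theorem 1(c) gives $\operatorname{Var}S_r\le e^{-r}$ for $1\le r\le N/(eC)$, which gives the last row. ∎

**Cost per path.** System (2) has dimension $2\binom{d+r}r$, independent of $N$, and is solved once. The unbiasedness proof works for any $C^1$ curves $v,w$ in $\mathcal P_r$ with $w_T=0$. Solving (2) approximately therefore introduces no bias, provided the residuals are computed from their definitions.

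Between reactions, $X$ is constant and $Z$ is affine in time. If $v$ and $w$ are written as polynomials in $z=x_t+\xi$, the integral in (3) needs only the first two time antiderivatives of their coefficients. For fixed $r$ this is a bounded number of evaluations per reaction. That number grows with $r$, and the table counts samples only.

**Scope.** The time horizon is fixed, and the constants depend on it. For couplings other than the independent and split ones, the only new variance result here is the lower bound in Theorem 3(b). The regularised pathwise method, studied numerically in [1], is not treated.

## References

1. T. Wang, M. Rathinam, *Efficiency of the Girsanov transformation approach for parametric sensitivity analysis of stochastic chemical kinetics*, arXiv:1412.1005.
2. T. Wang, M. Rathinam, *On the validity of the Girsanov transformation method for sensitivity analysis of stochastic chemical reaction networks*, arXiv:1807.09935.
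3. A. Gupta, M. Khammash, *Sensitivity analysis for multiscale stochastic reaction networks using hybrid approximations*, arXiv:1801.04708.
4. D. F. Anderson, *An efficient finite difference method for parameter sensitivities of continuous time Markov chains*, arXiv:1109.2890.
5. D. F. Anderson, C. Yuan, *Variance of finite difference methods for reaction networks with non-Lipschitz rate functions*, arXiv:1908.06880.
6. D. F. Anderson, J. Ma, *A general-purpose multi-path stacked coupling for stochastic reaction networks*, arXiv:2608.22627.
7. A. Gupta, M. Khammash, *An efficient and unbiased method for sensitivity analysis of stochastic reaction networks*, arXiv:1402.3076.
8. E. S. Wolf, D. F. Anderson, *Hybrid pathwise sensitivity methods for discrete stochastic models of chemical reaction systems*, arXiv:1408.3655.
9. G. Arya, M. Huot, M. Schauer, A. K. Lew, F. A. Saad, *GradInf: Gradient estimation as probabilistic inference*, arXiv:2607.07840.
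10. S. G. Henderson, P. W. Glynn, *Approximating martingales for variance reduction in Markov process simulation*, Math. Oper. Res. 27 (2002).
11. M. Backenköhler, L. Bortolussi, V. Wolf, *Control variates for stochastic simulation of chemical reaction networks*, arXiv:1905.00854.
12. Q. Badolle, A. Theuer, Z. Fang, A. Gupta, M. Khammash, *Interpretable neural approximation of stochastic reaction dynamics with guaranteed reliability*, arXiv:2512.06294.
13. J. Roussel, G. Stoltz, *A perturbative approach to control variates in molecular dynamics*, arXiv:1712.08022.
14. R. Grima, *A study of the accuracy of moment-closure approximations for stochastic chemical kinetics*, J. Chem. Phys. 136 (2012).
15. N. Gast, L. Bortolussi, M. Tribastone, *Size expansions of mean field approximation: transient and steady-state analysis*, Perform. Eval. 129 (2019).
16. E. Fournié, J.-M. Lasry, J. Lebuchoux, P.-L. Lions, *Applications of Malliavin calculus to Monte-Carlo methods in finance II*, Finance Stoch. 5 (2001).
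17. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
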